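# The nonadaptive complexity of testing unateness, for every image size

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to factors polylogarithmic in $n$ and $d$, the number of nonadaptive queries needed to test unateness of functions $f:[n]^d\to\mathbb R$ that take at most $r$ values. For even $n$ and $2^{-d/2}\le\varepsilon\le\varepsilon_0$, it is
$$\min\Big\{\frac d\varepsilon,\ \frac{\sqrt r\,d^{3/4}}{\varepsilon^{3/2}}\Big\}.$$
For Boolean functions on the hypercube and constant $\varepsilon$, this gives $\widetilde\Theta(d^{3/4})$, where the previous bounds were $\widetilde\Omega(d^{2/3})$ and $O(d\log d)$. For unrestricted real-valued functions we obtain the bound $\Theta(\frac d\varepsilon\log(nd))$. The sublinear tester rests on a new directed isoperimetric inequality for hypergrids with erased points.

## 1. Introduction

An *$i$-pair* is a pair of points $y,z\in[n]^d$ that differ only in coordinate $i$, say with $y_i<z_i$. It has *sign* $+$ if $f(y)<f(z)$ and sign $-$ if $f(y)>f(z)$. The function $f$ is *monotone* if it has no negative pair. It is *unate* if no coordinate has pairs of both signs.

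An *$\varepsilon$-tester* accepts unate functions and rejects functions at normalized Hamming distance at least $\varepsilon$ from all unate functions, each with probability at least $2/3$. It is *one-sided* if it always accepts unate functions, and *nonadaptive* if it chooses all its queries in advance. Throughout, $n,d,r\ge2$, logarithms are to base 2, and $\mu$ is the uniform measure.

### Previous results

Baleshzar, Chakrabarty, Pallavoor, Raskhodnikova and Seshadhri [1] gave two testers for real-valued functions:

- a nonadaptive tester with $O(\frac d\varepsilon(\log\frac d\varepsilon+\log n))$ queries;
- an adaptive tester with $O(\frac d\varepsilon\log n)$ queries.

They proved both optimal for constant $\varepsilon$. So on the hypercube, adaptivity saves a factor $\log d$.

For Boolean functions on the hypercube and constant $\varepsilon$, the adaptive complexity is $\widetilde\Theta(d^{2/3})$. The lower bound is due to Chen, Waingarten and Xie [7]. The upper bound is due to Chen and Waingarten [9], improving the adaptive $\widetilde O(d^{3/4})$ bound of [8]. Nonadaptive *one-sided* testers need $\Omega(d/\log d)$ queries [2, 7].

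For general nonadaptive testers of Boolean functions, the best bounds we know of are $\widetilde\Omega(d^{2/3})$ [7] and $O(d\log d)$ [1]. We know of no earlier $o(d)$-query tester, even an adaptive one, for $n\ge3$.

### New results

**Theorem 1.** For functions $f:[n]^d\to\mathbb R$ with at most $r$ values, there is a nonadaptive $\varepsilon$-tester for unateness that, given $r$, makes
$$O\Big(\frac{\sqrt r\,d^{3/4}}{\varepsilon^{3/2}}\cdot\log n\cdot\log^5(d\log n)\Big)$$
queries.

**Theorem 2.** There is a constant $\varepsilon_0>0$ such that the following holds for all large $d$, all even $n$, all $r$, and $2^{-d/2}\le\varepsilon\le\varepsilon_0$. Put $\tau=\max\{1,\varepsilon\sqrt d/r\}$. Every nonadaptive $\varepsilon$-tester for unateness of $f:[n]^d\to\{0,\dots,r-1\}$ makes
$$\Omega\left(\min\Big\{\frac d\varepsilon,\frac{\sqrt r\,d^{3/4}}{\varepsilon^{3/2}}\Big\}\cdot\sqrt{\frac{\log(2\tau)}{\log d}}\right)$$
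queries. For $r=2$ and $\varepsilon=\varepsilon_0$, this is $\Omega(d^{3/4})$.

**Theorem 3.** For arbitrary $f:[n]^d\to\mathbb R$, there is a nonadaptive one-sided $\varepsilon$-tester with $O(\frac d\varepsilon\log(nd))$ queries. If $d$ is large, $n$ is a power of two and $2^{-d/2}\le\varepsilon\le1/8$, this is optimal up to a constant factor among all nonadaptive testers.

Theorems 1 and 2 are the main results. They give two polynomial separations for Boolean unateness on the hypercube:

- Adaptivity helps by a factor $\widetilde\Theta(d^{1/12})$, even against two-sided testers.
- Among nonadaptive testers, two-sided error helps by a factor $\widetilde\Theta(d^{1/4})$.

### External results used

Apart from textbook facts, we use two results. Fact B is needed only for the optimality claim in Theorem 3.

**Fact A** (Boolean decomposition; Black, Kalemaj and Raskhodnikova [6]). Let $f$ be a non-monotone real function on the vertices of a directed acyclic graph. There are Boolean functions $f_1,\dots,f_k$ on the same vertices, and vertex-disjoint subgraphs $H_1,\dots,H_k$, such that:

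1. the distances of the $f_a$ to monotonicity sum to at least half that of $f$;
2. every edge violated by $f_a$ lies in $H_a$ and is violated by $f$.

**Fact B** [1]. Nonadaptive $\frac18$-testing of unateness of real functions on $\{0,1\}^d$ needs $\Omega(d\log d)$ queries. For $n$ a power of two and $\varepsilon<1/4$, every $\varepsilon$-tester for real functions on $[n]^d$ needs $\Omega((d\log n-\log\frac1\varepsilon)/\varepsilon)$ queries.

## 2. Directed isoperimetry with erasures

Fix $f:[n]^d\to\mathbb R$ and sets $B_0\supseteq B_1\supseteq\dots\supseteq B_J=\emptyset$ of "erased" points. Let $\delta_{ij}$ be the least measure of a set that meets every negative $i$-pair disjoint from $B_j$. Put
$$\sigma_j=\mu(B_j),\qquad\Gamma_j=\sum_{i=1}^d\delta_{ij},\qquad\Phi=\Gamma_0+\sum_{j=1}^J\sqrt{\sigma_{j-1}\Gamma_j}.$$

**Theorem 4.** The distance of $f$ to monotonicity is at most $22\Phi$.

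The proof uses the sorting operators of [10], the tracker functions of [4], and the telescoping argument of Khot, Minzer and Safra [12], as sharpened in [13]. The new step is to sort upper and lower envelopes of $f$ along with $f$.

We start with the robust form of Talagrand's inequality from [12], and include a standard semigroup proof.

**Lemma 5.** Let $g:\{\pm1\}^k\to\{0,1\}$. Assign each edge on which $g$ is nonconstant to one of its endpoints, and let $D(z)$ count the edges assigned to $z$. Then $\operatorname{Var}g\le\frac\pi4\mathbb E\sqrt{D(z)}$.

*Proof.* Extend $g$ multilinearly. Its Fourier expansion gives
$$\operatorname{Var}g=\int_0^1\mathbb E_z\sum_i(\partial_ig)(z)\,(\partial_ig)(tz)\,dt.$$
Here $|\partial_ig(z)|$ is $1/2$ on nonconstant edges and $0$ otherwise, and $(\partial_ig)(tz)$ does not depend on $z_i$. So the integrand is at most $\mathbb E_z\sum_{i\in A(z)}|(\partial_ig)(tz)|$, where $A(z)$ is the set of directions of the edges assigned to $z$.

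Bessel's inequality for the product measure with mean $tz$ gives $(1-t^2)\sum_i(\partial_ig)(tz)^2\le1/4$. By Cauchy–Schwarz, the integrand is at most $\mathbb E\sqrt D/(2\sqrt{1-t^2})$. Integrating proves the lemma. ∎

*Proof of Theorem 4.* We first prove the bound $11\Phi$ for Boolean $f$. Write $\Delta(g,h)=\mathbb E|g-h|$ and $\Delta^+(g,h)=\mathbb E(g-h)_+$. Both satisfy the triangle inequality.

**Sorting.** Let $R_i$ sort a Boolean function into nondecreasing order on every line in direction $i$. This operator preserves means and pointwise inequalities between functions. By comparing parallel lines, it also preserves monotonicity in any other coordinate.

It does not increase $\Delta^+$, and hence does not increase $\Delta$, because on each line
$$\sum(R_ig-R_ih)_+=\Big(\sum g-\sum h\Big)_+\le\sum(g-h)_+.$$
Fix an ordering of $[d]$. For $S\subseteq[d]$, let $R_S$ apply the operators $R_i$, $i\in S$, in that order.

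**Envelopes.** Let $\ell_j$ and $u_j$ agree with $f$ outside $B_j$, and set $\ell_j=0$ and $u_j=1$ on $B_j$. Then
$$\ell_0\le\dots\le\ell_J=f=u_J\le\dots\le u_0,\qquad\mathbb E(u_j-\ell_j)=\sigma_j.$$
These relations remain true after applying any $R_S$. We claim that if $S$ and $S'$ differ exactly in the element $i$, then
$$\Delta^+(R_S\ell_j,R_{S'}u_j)\le\delta_{ij}.\tag{1}$$

By the definition of $\delta_{ij}$, some Boolean $h$ that is nondecreasing in coordinate $i$ disagrees with $f$ on measure at most $\delta_{ij}$ outside $B_j$. That is, $\Delta^+(\ell_j,h)+\Delta^+(h,u_j)\le\delta_{ij}$. Sorting keeps $h$ nondecreasing in coordinate $i$, so the step $R_i$ has no effect and $R_Sh=R_{S'}h$. The triangle inequality and contraction now give (1).

**Tracker functions.** Fix $T\subseteq[d]$. For each $x$, define $g_x(S)=(R_Sf)(x)$ on the cube of subsets $S\subseteq T$. The *level* of $(x,S)$ is the least $j$ with $R_S\ell_j(x)=R_Su_j(x)$. For uniform $x$ and $S$, level $j\ge1$ has probability at most $\sigma_{j-1}$.

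Assign each nonconstant edge of $g_x$ to an endpoint of maximum level, and let $D(x,S)$ count the edges assigned to $S$.

Consider an edge $\{S,S'\}$ in direction $i$. If $g_x(S)=1$, $g_x(S')=0$, and both levels are at most $j$, then $R_S\ell_j(x)=1$ and $R_{S'}u_j(x)=0$. By (1), this happens for at most a $\delta_{ij}$ fraction of the points $x$. The same holds with $S$ and $S'$ exchanged. There are $2^{|T|-1}$ edges in each direction, so
$$\mathbb E\big[D\cdot\mathbf 1_{\text{level}=j}\big]\le\Gamma_j(T):=\sum_{i\in T}\delta_{ij}.$$
Using $\sqrt D\le D$ on level $0$ and Cauchy–Schwarz on the other levels,
$$\mathbb E\sqrt D\le\Phi(T):=\Gamma_0(T)+\sum_{j\ge1}\sqrt{\sigma_{j-1}\Gamma_j(T)}.$$
Also $\Pr_S[g_x(S)\ne g_x(T\setminus S)]\le2\min\{\mathbb Eg_x,1-\mathbb Eg_x\}\le4\operatorname{Var}g_x$. Lemma 5 therefore gives
$$\mathbb E_S\,\Delta(R_Sf,R_{T\setminus S}f)\le\pi\Phi(T).\tag{2}$$

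**Telescoping.** Now choose the ordering uniformly at random, and let $T$ contain each coordinate independently with probability $\theta$. By concavity, $\mathbb E\Phi(T)\le\sqrt\theta\,\Phi$. Put $\Psi(\theta)=\mathbb E\Delta(f,R_Tf)$.

Let $S$ be a uniform subset of $T$. Listing $T\setminus S$ and then $S$, each in the chosen order, gives a uniform ordering of $T$ by symmetry. Since $R_SR_Sf=R_Sf$, contraction and (2) give
$$\begin{aligned}\Psi(\theta)&=\mathbb E\Delta(f,R_SR_{T\setminus S}f)\\&\le\mathbb E\Delta(f,R_Sf)+\mathbb E\Delta(R_SR_Sf,R_SR_{T\setminus S}f)\\&\le\Psi(\theta/2)+\pi\sqrt\theta\,\Phi.\end{aligned}$$
As $\Psi(\theta)\le d\theta\to0$, we get $\Psi(1)\le\pi\Phi/(1-2^{-1/2})\le11\Phi$. The function $R_{[d]}f$ is monotone, so the Boolean case follows.

**Real values.** Apply Fact A to the graph whose edges are all $i$-pairs, directed upwards. Apply the Boolean case to each $f_a$ with erased sets $B_j\cap V(H_a)$.

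A set attaining $\delta_{ij}$ for $f$, intersected with $V(H_a)$, is a valid cover for $f_a$. The $H_a$ are disjoint, so $\sum_a\sigma_j^{(a)}\le\sigma_j$ and $\sum_a\Gamma_j^{(a)}\le\Gamma_j$. Cauchy–Schwarz gives $\sum_a\Phi^{(a)}\le\Phi$, and Fact A costs a factor of 2. ∎

*Remark.* Theorem 4 removes the $\log n$ loss from the directed Talagrand inequality of [4]. Assign each negative pair to an endpoint, and let $D(x)$ count the directions in which $x$ is assigned a pair. Take $B_j=\{D>4^j\}$. Then $\Gamma_j\le\mathbb E[D\mathbf 1_{D\le4^j}]$, so
$$\Phi\le\Gamma_0+\tfrac12\sum_{j\ge1}(2^j\sigma_{j-1}+2^{-j}\Gamma_j)\le4\,\mathbb E\sqrt D.$$

## 3. The tester of Theorem 3

We refine the two-phase tester of [1].

On a single line, let $a^s$ be the least fraction of points whose deletion removes all pairs of sign $s$. Put $u=\min\{a^+,a^-\}$. Let $b^s$ be the probability that two independent uniform points of the line form a pair of sign $s$. Then
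$$a^s\le2u+2b^s.\tag{3}$$
This is clear if $a^s=u$ or $u\ge1/2$. Otherwise, some set of density $1-u>1/2$ has no pair of sign $-s$. Each value of $f$ is taken on density at most $1-a^s$. Hence $b^s\ge(1-u)(a^s-u)$, which gives (3).

Let $a_i^s,u_i,b_i^s$ be the averages over lines in direction $i$, and put $b_i=\min_sb_i^s$. Suppose $f$ is $\varepsilon$-far from unate. Reflecting coordinates and applying Theorem 4 with $J=0$ gives $\sum_i\min_sa_i^s\ge\varepsilon/22$. By (3), either $\sum_iu_i\ge\varepsilon/88$ or $\sum_ib_i\ge\varepsilon/88$.

The tester runs the following two phases. It rejects if it sees pairs of both signs in one direction, so it is one-sided.

**Phase 1.** Choose a uniform direction and a uniform line in that direction. Query the two endpoints of the line and the binary-search path to a uniform point of it.

The path contains a pair of sign $s$ with probability at least $a^s$ [11]. Indeed, two points whose paths contain no such pair cannot form one, as comparison with their least common ancestor shows.

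If the endpoints have different values, they supply one sign, and the path supplies the other with probability at least $u$. If they have equal values, any queried point with a different value supplies both signs. In either case both signs appear with probability at least $u$.

So $O(d/\varepsilon)$ repetitions, costing $O(\frac d\varepsilon\log n)$ queries, suffice when $\sum_iu_i\ge\varepsilon/88$.

**Phase 2.** For each $i$ independently, choose $k_i\in[d]$ uniformly. Then, $\lceil1408d/(\varepsilon k_i)\rceil$ times, query two uniform points on a uniform line in direction $i$. The expected cost is $O(\frac d\varepsilon\log d)$. Skip the phase if its cost would exceed ten times the expectation.

Direction $i$ receives at least $4/b_i$ samples with probability at least $\min\{1,352b_i/\varepsilon-1/d\}$. If $\sum_ib_i\ge\varepsilon/88$, then either one of these probabilities is 1 or they sum to at least 3. The phase therefore rejects with probability at least $(1-e^{-3})(1-2e^{-4})-0.1>2/3$.

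This proves the upper bound in Theorem 3. ∎

## 4. Proof of Theorem 1

Like the adaptive tester of [8], we look for a birthday collision of signs inside a random set of coordinates. Our tester does not locate the violating pairs. It infers their existence by estimating degree-one Fourier coefficients on random subcubes.

Put
$$p_0=\frac{\varepsilon}{r\sqrt d\log d},\qquad p_j=2^{-j}p_0,\qquad J=\lceil\log(400d)\rceil.$$
If $p_0d<1$, then $d/\varepsilon\le\sqrt r\,d^{3/4}\varepsilon^{-3/2}\sqrt{\log d}$, and the tester of Section 3 suffices. So assume $p_0d\ge1$. In particular, $r/\varepsilon\le\sqrt d$.

### 4.1 Influence and stable points

Let $H=\sum_{a=1}^{n-1}1/a$. Define a symmetric Markov kernel on $[n]$ by $K(a,b)=1/(2H|a-b|)$ for $a\ne b$, with the remaining mass on the diagonal.

Given $x$, draw its *partner* $x'$ by taking $x'_i\sim K(x_i,\cdot)$ independently. Let $x^T$ agree with $x'$ on $T$ and with $x$ elsewhere. For uniform $x$, exchanging $x_i$ and $x_i'$ on any fixed set of coordinates preserves the law of $(x,x')$. Define
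$$I(f)=\sum_i\Pr[f(x)\ne f(x^{\{i\}})].$$

If $f$ is unate, then $I(f)\le r\sqrt d$. To see this, note that by exchangeability $I(f)$ is the expected total influence of the cube function $T\mapsto f(x^T)$. Each of its at most $r-1$ nontrivial threshold functions is unate. The influences of a unate $\pm1$-valued function are the absolute values of its degree-one Fourier coefficients, so they sum to at most $\sqrt d$.

The tester begins with an **influence check**. It samples $\lceil C\sqrt d/r\rceil$ pairs $(x,x^{\{i\}})$, with $x$ and $i$ uniform. It rejects if $f$ is nonconstant on more than a $2r/\sqrt d$ fraction of them. For a large constant $C$, Chebyshev's inequality shows that with probability at least $0.99$ the check passes if $f$ is unate and rejects if $I(f)>4r\sqrt d$.

The next definition is a version of persistence [12]. Let $\nu_j(x)=\Pr_{x',T}[f(x^T)\ne f(x)]$, where $T$ contains each coordinate independently with probability $p_j/2$. Put
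$$B_j=\{x:\nu_{j'}(x)>1/400\text{ for some }j\le j'\le J\}.$$
These sets are nested, and $B_J=\emptyset$ because $\nu_J\le p_Jd/2$. Changing one coordinate at a time gives $\mathbb E\nu_j\le p_jI(f)/2$. By Markov's inequality,
$$\sigma_j=\mu(B_j)\le400\,p_jI(f).\tag{4}$$

Let $M_{ij}^s$ be a maximum matching of $i$-pairs of sign $s$ that are disjoint from $B_j$. Define
$$W_i^s=\sum_{j=0}^Jp_j\frac{|M_{ij}^s|}{n^d},\qquad w_i=\min_sW_i^s,\qquad W=\sum_iw_i.$$

**Lemma 6.** If $f$ is $\varepsilon$-far from unate and $I(f)\le4r\sqrt d$, then $W=\Omega(\varepsilon p_0)$.

*Proof.* Reflect coordinates so that $w_i=W_i^-$ for all $i$. The reflected function is $\varepsilon$-far from monotone. The endpoints of a maximum matching form a cover, so $\sum_jp_j\Gamma_j\le2W$. By (4),
$$\sum_{j\ge1}\sigma_{j-1}/p_j=O(Jr\sqrt d)=O(\varepsilon/p_0).$$
Theorem 4 and Cauchy–Schwarz give $\varepsilon/22\le2W/p_0+O(\sqrt{\varepsilon W/p_0})$, and the lemma follows. ∎

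### 4.2 Probes

A *probe* is a triple $(x,x',S)$ with $S\subseteq[d]$. Let $T$ be a uniform subset of $S$. Put $\chi_i(T)=1$ if $i\in T$ and $\chi_i(T)=-1$ otherwise. For $i\in S$ and $t\in\mathbb R$, define
$$\gamma(i,t)=2\operatorname{sgn}(x_i'-x_i)\,\mathbb E_T\big[\chi_i(T)\mathbf 1\{f(x^T)\ge t\}\big].$$
This is the average upward increment of $\mathbf 1\{f\ge t\}$ along the $i$-pairs of the subcube $\{x^T:T\subseteq S\}$. So $s\gamma(i,t)>0$ implies that $f$ has an $i$-pair of sign $s$.

The probe *shows* $(i,s)$ if $s\gamma(i,t)\ge1/3$ for some $t$.

To *evaluate* a probe, query $f(x^T)$ for $L$ independent sets $T$, and form the empirical estimates $\widehat\gamma(i,t)$. *Report* $(i,s)$ if $s\widehat\gamma(i,t)\ge1/6$ for some $t$.

There are at most $r+1$ distinct threshold events. By Hoeffding's inequality, all estimates have error less than $1/6$, except with probability $2d(r+1)e^{-L/288}$. Call such an evaluation *accurate*. An accurate evaluation reports everything the probe shows, and reports $(i,s)$ only if $f$ has an $i$-pair of sign $s$.

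**Lemma 7.** A probe shows at most 432 signed coordinates $(i,s)$.

*Proof.* Choose a witness $t$ for each shown $(i,s)$. Group them by the value of $\Pr_T[f(x^T)\ge t]$, using 12 intervals of length $1/12$.

Threshold events are nested, so replacing a witness by another from its group changes $\gamma$ by at most $1/6$. Thus a single $t$ satisfies $s\gamma(i,t)\ge1/6$ for the whole group. Bessel's inequality gives $\sum_i\gamma(i,t)^2\le1$, so each group has at most 36 members. ∎

Fix a *density* $\rho\in[p_0,1]$, and let $U$ contain each coordinate independently with probability $\rho$. A *$U$-probe* is drawn as follows:

1. Choose a scale $j\in\{0,\dots,J\}$ uniformly.
2. Put each element of $U$ in $S$ independently with probability $p_j/\rho$.
3. Choose a uniform $x$ and its partner $x'$.

Call $i\in U$ *good* if, for each sign $s$, a $U$-probe shows $(i,s)$ with probability at least
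$$\frac{W_i^s}{4H(J+1)\rho}.$$

**Lemma 8.** For every $i$, $\Pr_U[i\text{ is good}\mid i\in U]\ge3/4$.

*Proof.* Fix a sign $s$, a scale $j$, and $e=\{y,z\}\in M_{ij}^s$ with $y_i<z_i$. Let $E_{j,e}$ be the event that the probe has scale $j$, that $i\in S$, and that $x$ lies on the line through $e$. For every $U\ni i$,
$$\Pr[E_{j,e}\mid U]=\frac{p_j}{(J+1)\rho\,n^{d-1}}.$$
Condition on $E_{j,e}$ and on $\omega=(S\setminus\{i\},(x'_l)_{l\ne i})$. The pair $(x_i,x_i')$ still equals $(a,b)$ with probability $K(a,b)/n$.

For $a\in[n]$, let $Y_a$ be the point $x^T$ with its $i$-th coordinate replaced by $a$, where $T$ is a uniform subset of $S\setminus\{i\}$. Call $\omega$ *bad* if $\Pr_T[f(Y_{v_i})\ne f(v)]>1/6$ for some $v\in e$. Let $\beta_{j,e}(U)$ be the probability that $\omega$ is bad, given $U$ and $E_{j,e}$.

After averaging over $U\ni i$ and $\omega$, the set $T$ contains each coordinate other than $i$ independently with probability $p_j/2$. Since $v\notin B_j$, the averaged probability that $f(Y_{v_i})\ne f(v)$ is at most $\nu_j(v)/(1-p_j/2)\le1/200$. By Markov's inequality,
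$$\mathbb E[\beta_{j,e}(U)\mid i\in U]\le12/200<1/16.\tag{5}$$

Suppose $\omega$ is not bad. Put $t=\max\{f(y),f(z)\}$ and $\phi(a)=\Pr_T[f(Y_a)\ge t]$. Then $s(\phi(z_i)-\phi(y_i))\ge2/3$. So every integer $c\in[y_i,z_i]$ satisfies
$$s(\phi(c)-\phi(y_i))\ge1/3\quad\text{or}\quad s(\phi(z_i)-\phi(c))\ge1/3.$$
In the first case, the choice $(x_i,x_i')=(y_i,c)$ makes the probe show $(i,s)$. In the second case, the choice $(z_i,c)$ does. The relevant choice has probability at least $1/(2Hn(z_i-y_i))$. Summing over $c$, with conditional probability at least $1/(2Hn)$ the probe shows $(i,s)$ and has $x\in e$.

Each $M_{ij}^s$ is a matching, so the events "the scale is $j$ and $x\in e$" are disjoint. A $U$-probe therefore shows $(i,s)$ with probability at least
$$\sum_j\sum_{e\in M_{ij}^s}\frac{p_j}{2H(J+1)\rho\,n^d}\,\big(1-\beta_{j,e}(U)\big).$$
The weights in this sum total $W_i^s/(2H(J+1)\rho)$. By (5) and Markov's inequality, the sum is at least half of that total with probability at least $7/8$. A union bound over the two signs finishes the proof. ∎

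### 4.3 The tester

Choose sufficiently large constants $C_1,C_2,C_3$, in that order, and put
$$N=\Big\lceil C_2\,\varepsilon^{-1}\sqrt{d/p_0}\,\log n\log^2d\Big\rceil,\qquad L=\lceil C_3\log(d\log n)\rceil.$$

1. Run the influence check.
2. For each density $\rho=\min\{1,2^ap_0\}$ with $0\le a\le\lceil\log(1/p_0)\rceil$, run $C_1$ independent trials. A trial draws $U$ and evaluates $N$ independent $U$-probes.
3. Reject if both $(i,+)$ and $(i,-)$ are reported for some $i$. Otherwise accept.

The tester is nonadaptive. Since $1/p_0\le d$, it makes $O(NL\log d)$ queries, which is within the bound of Theorem 1.

There are $d^{O(1)}\log n$ probes, so all evaluations are accurate with probability at least $0.99$. Hence a unate function is accepted with probability at least $0.98$.

Now let $f$ be $\varepsilon$-far from unate. Because of the influence check, we may assume $I(f)\le4r\sqrt d$.

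**Choosing a density.** Relabel the coordinates so that $w_1\ge\dots\ge w_d$. Some $k$ satisfies $w_k\ge W/(k(1+\ln d))$. Consider a trial at the least density with $\rho k\ge1$. Then $1\le\rho k\le2p_0d$.

Let $G$ count the good coordinates in $U\cap[k]$. Lemma 8 gives $\mathbb EG\ge\frac34\rho k$. Also $\mathbb EG^2\le\mathbb E|U\cap[k]|^2\le2(\rho k)^2$. By the Paley–Zygmund inequality, $G\ge\frac38\rho k$ with probability at least $9/128$. Fix such a $U$.

**Finding a collision.** For the analysis, give each probe at most one label, choosing each signed coordinate that it shows with probability exactly $1/432$. Lemma 7 makes this possible. For each of the $G$ good coordinates, each of its two labels has probability at least
$$\eta=\frac{w_k}{1728H(J+1)\rho}.$$
By Lemma 6,
$$\lambda:=\frac1{\eta\sqrt G}=O\Big(\frac{\sqrt{\rho k}\,\log n\log^2d}{\varepsilon p_0}\Big)\le\frac N{10}.$$

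Suppose first that the number of probes is Poisson with mean $\lambda$. Then the $2G$ labels appear independently, each with probability at least $1-e^{-1/\sqrt G}\ge1/(2\sqrt G)$. So some coordinate appears with both signs with probability at least $1-e^{-1/4}>1/5$.

The Poisson variable exceeds $N$ with probability at most $1/10$. Hence $N$ probes show both signs of some coordinate with probability at least $1/10$.

Each trial at this density thus succeeds with probability at least $9/1280$. For large $C_1$, some trial succeeds with probability at least $0.9$. If all evaluations are accurate, the tester then rejects. ∎

## 5. Lower bounds

### 5.1 The main construction

**Proposition 9.** There is a constant $c_0\in(0,1)$ with the following property. Let $m$ be large and even, and let $k,t$ be positive integers with $kt\le\sqrt m$. Every nonadaptive $(c_0kt/\sqrt m)$-tester for unateness of functions from the $2m$-dimensional cube to $\{0,\dots,k\}$ makes $\Omega(q_0)$ queries, where
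$$q_0=\frac{m^{3/2}}{kt}\sqrt{\frac{\log(2t)}{t\log m}}.$$

As in [3, 7], we hide dictators inside the cells of a Talagrand-type random DNF. Stacking bands of layers to exploit a larger image follows [6]. We analyze the construction by Ingster's $\chi^2$ method.

*Proof.* Write points as $(u,y)\in\{0,1\}^m\times\{\pm1\}^m$.

**Cells.** For $0\le b<k$, *band $b$* consists of the $u$ with $m/2+bt\le|u|<m/2+(b+1)t$. The bands have total measure $\Theta(kt/\sqrt m)$.

Let $w=\lfloor m/(4t)\rfloor$. A *term* is a conjunction of $w$ distinct coordinates of $u$. A point of weight $s$ satisfies a uniform term with probability $\theta(s)=\binom sw/\binom mw$. Within the bands, $\theta(s)\le1/6$ and
$$1\le\frac{\theta(s+1)}{\theta(s)}=1+\frac w{s+1-w}\le1+\frac1t.$$
Give band $b$ a list of $N_b=\lfloor1/(6\theta(m/2+bt))\rfloor$ independent uniform terms. Then $N_b\theta(|u|)\in[1/12,1/2]$ throughout the band. So each point of the band satisfies exactly one listed term with probability at least $1/24$.

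A *cell* is the set of points of a band that satisfy one specified term of its list and no other. By averaging, we can fix the lists so that the cells have total measure $\alpha=\Theta(kt/\sqrt m)$. Each cell has measure at most $2^{-w}$.

Define $h(u)=0$ below the bands and $h(u)=k$ above them. In band $b$, put $h(u)=b+1$ if $u$ satisfies at least two listed terms, and $h(u)=b$ otherwise. Then $h$ is monotone. Moreover, if $u$ lies in a cell and $v\ge u$ lies outside that cell, then $h(v)\ge h(u)+1$.

**The two distributions.** Each cell $C$ independently chooses a uniform $a_C\in[m]$. Given signs $\xi_C$, define
$$F(u,y)=\begin{cases}h(u)+\mathbf 1\{\xi_Cy_{a_C}=1\}&\text{if $u$ lies in the cell }C,\\h(u)&\text{if $u$ lies in no cell.}\end{cases}$$

- In **Yes**, draw a uniform $z\in\{\pm1\}^m$ and set $\xi_C=z_{a_C}$.
- In **No**, draw the $\xi_C$ independently and uniformly.

The tester receives $F\circ\varphi$, where $\varphi$ is a uniform automorphism of the $2m$-cube, that is, a random permutation of the coordinates with random flips. This preserves the distance to unateness.

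In Yes, the properties of $h$ make $F$ nondecreasing in $u$. Its direction in $y_a$ is $z_a$. So $F$ is unate.

For No, let $X_{a,s}$ be the total measure of the cells with $(a_C,\xi_C)=(a,s)$. It has mean $\alpha/(2m)$ and variance at most $2^{-w}\alpha/(2m)$. Since $w\ge\sqrt m/4-1$, Chebyshev's inequality and a union bound show that all $X_{a,s}\ge\alpha/(4m)$ with probability $1-o(1)$.

In that event, for any choice of directions, cells of total measure at least $\alpha/4$ have the wrong sign. For each such cell $C$, the $a_C$-edges form a perfect matching of $C\times\{\pm1\}^m$ by violated pairs. So $F$ is $\alpha/8$-far from unate. Choose $c_0$ so that $\alpha/8\ge c_0kt/\sqrt m$.

**The geometry of the queries.** Fix a set of $q\le cq_0$ queries, where $c$ is a small constant. Note that $q\le m^2$. Let $n_C$ count the queries that $\varphi$ maps into $C\times\{\pm1\}^m$. By Markov's inequality, with probability at least $0.99$,
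$$\sum_Cn_C\le100\alpha q.\tag{6}$$

Put $\Lambda=(10m/w)\ln m=O(t\log m)$, and consider two queries at distance at least $\Lambda$. Given the image of the first, the coordinates where the two images differ form a uniform set of the appropriate size. To land in the same cell, this set must avoid the $w$ coordinates of that cell's term. That has probability at most $e^{-w\Lambda/(2m)}=m^{-5}$.

So with probability at least $1-1/m$, any two queries in the same cell are within distance $\Lambda$. Fix $\varphi$ satisfying this and (6).

**One cell.** Suppose $n_C\ge1$. For $a\in[m]$, let $v_a\in\{\pm1\}^{n_C}$ list the values of $y_a$ on the queries in $C$. The answers in $C$ are equivalent to the vector $\xi_Cv_{a_C}$. Let $P_{C,z}$ be its law in Yes given $z$, and let $P_C$ be its law in No.

Partition $[m]$ into classes according to $v_a$ up to sign. For a class $E$, write $v_a=s_av_E$ for $a\in E$. Let $e_E\in\mathbb R^m$ be the unit vector with entries $s_a/\sqrt{|E|}$ on $E$ and zero elsewhere. Then
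$$P_C(\pm v_E)=\frac{|E|}{2m},\qquad P_{C,z}(\pm v_E)=\frac{|E|\pm\sqrt{|E|}\,\langle e_E,z\rangle}{2m}.$$
Consequently
$$\sum_v\frac{P_{C,z}(v)P_{C,z'}(v)}{P_C(v)}=1+\frac{z^{\mathsf T}\Pi_Cz'}m,\qquad\text{where }\Pi_C=\sum_Ee_Ee_E^{\mathsf T}.\tag{7}$$

The matrix $\Pi_C$ is an orthogonal projection whose rank is the number of classes. At most $(n_C-1)\Lambda$ of the vectors $v_a$ are nonconstant. So its Frobenius norm satisfies
$$\|\Pi_C\|_F^2=\operatorname{rank}\Pi_C\le\min\{2^{n_C-1},\,n_C\Lambda\}.$$
If $n_C\le\log(2t)$, this is at most $t$. Otherwise it is at most $n_C^2\Lambda/\log(2t)$. In both cases,
$$\|\Pi_C\|_F=O\Big(n_C\sqrt{t\log m/\log(2t)}\Big).$$
Put $A=\frac1m\sum_C\Pi_C$. By (6) and the triangle inequality, $\|A\|_F=O(c)$. Choose $c$ so that $\|A\|_F\le1/10$.

**All cells.** Answers outside the cells are fixed. Answers in different cells are independent in No, and independent given $z$ in Yes. Let $z,z'$ be independent and uniform. By (7), the $\chi^2$-divergence of the Yes answers from the No answers satisfies
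$$1+\chi^2=\mathbb E_{z,z'}\prod_C\Big(1+\frac{z^{\mathsf T}\Pi_Cz'}m\Big)\le\mathbb E_{z,z'}e^{z^{\mathsf T}Az'},$$
where we used that each factor is nonnegative.

Let $g$ be a standard Gaussian vector. Applying $\cosh s\le e^{s^2/2}$ twice,
$$\mathbb Ee^{z^{\mathsf T}Az'}\le\mathbb Ee^{\|Az\|^2/2}=\mathbb Ee^{g^{\mathsf T}Az}\le\mathbb Ee^{\|Ag\|^2/2}=\det(\mathrm{Id}-A^2)^{-1/2}\le(1-\|A\|_F^2)^{-1/2}.$$
Thus $\chi^2<0.01$, and the total variation distance is less than $0.05$.

Averaging over $\varphi$, the two answer distributions are within $0.06+1/m$ for every fixed query set of size at most $cq_0$. A tester must distinguish them with advantage $1/3-o(1)$, so it needs more queries. ∎

### 5.2 Padding

**Lemma 10.** Let $n$ be even, and let $g\ge0$ and $d'$ be integers with $d'+g\le d$. Fix the range $\{0,\dots,r-1\}$ or $\mathbb R$. A nonadaptive $q$-query $\varepsilon$-tester on $[n]^d$ yields a nonadaptive $O(2^{-g}q)$-query $(2^g\varepsilon)$-tester on $\{0,1\}^{d'}$.

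*Proof.* Let $f$ be defined on $\{0,1\}^{d'}$. We may assume $f\ge0$, replacing $f$ by $e^f$ when the range is $\mathbb R$. Choose $v^*\in\{0,1\}^g$ uniformly and put $F(x,v)=f(x)\mathbf 1\{v=v^*\}$. Add irrelevant coordinates to reach dimension $d$. Lift $F$ to $[n]^d$ by mapping the lower half of $[n]$ to 0 and the upper half to 1.

If $f$ is unate, so is the lift. If $f$ is $2^g\varepsilon$-far from unate, then $F$ is $\varepsilon$-far, because restrictions of unate functions are unate.

The lift is then also $\varepsilon$-far. Indeed, restrict any unate function on $[n]^d$ to a random cube, choosing one uniform value from each half in each coordinate. The restriction is unate, and its expected distance from $F$ equals the distance of the original function from the lift.

Each query to the lift requires a query to $f$ with probability $2^{-g}$. Amplify the tester to error $1/10$, and abort if the simulation would need more than ten times its expected number of queries. ∎

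*Proof of Theorem 2.* Put $\varepsilon_0=c_0/3$ and $m=2\lfloor d/8\rfloor$. Let $g\ge0$ be the least integer such that
$$s:=2^g\varepsilon\sqrt m/c_0\ge1.$$
For large $d$ we have $g\le d/2$ and $s\le\sqrt m/3$. Put $k=\min\{r-1,\lceil s\rceil\}$ and $t=\lceil s/k\rceil$. Then
$$s\le kt\le3s\le\sqrt m,\qquad c_0kt/\sqrt m\ge2^g\varepsilon.$$
Also $t=\Theta(\max\{1,s/r\})=\Theta(\tau)$; when $g>0$, both $t$ and $\tau$ are $\Theta(1)$.

Proposition 9 and Lemma 10 give the lower bound
$$\Omega(2^gq_0)=\Omega\left(\frac d{\varepsilon\sqrt\tau}\sqrt{\frac{\log(2\tau)}{\log d}}\right).$$
Finally, $d/(\varepsilon\sqrt\tau)=\min\{d/\varepsilon,\sqrt r\,d^{3/4}\varepsilon^{-3/2}\}$. ∎

*Proof of the lower bound in Theorem 3.* Apply Lemma 10 with $d'=\lfloor d/2\rfloor$ and $g=\lfloor\log(1/(8\varepsilon))\rfloor$. The first part of Fact B gives $\Omega(\frac d\varepsilon\log d)$. Since $\log(1/\varepsilon)\le d/2$, the second part gives $\Omega(\frac d\varepsilon\log n)$. The larger of the two is $\Omega(\frac d\varepsilon\log(nd))$. ∎
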